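# Optimal homogenization rates for the critical long-range random conductance model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the random walk on $\mathbb Z^d$, $d\ge1$, with jump rates $a_{\{x,y\}}|x-y|^{-d-2}$ and independent, uniformly elliptic conductances of mean one. Bou-Rabee and Dario proved that its heat equation homogenizes at rate $|\ln\varepsilon|^{-1/2}$. Under the same hypotheses we prove the optimal rate $|\ln\varepsilon|^{-1}$, uniformly in time and almost surely, and a quenched invariance principle. For translation-invariant laws we identify the error to all orders in $|\ln\varepsilon|^{-1}$. After a deterministic renormalization of the limit equation, the error is exactly of order $\varepsilon$ for $d\ge2$ and $\varepsilon^{1/2}/|\ln\varepsilon|$ for $d=1$. For these laws we also prove a quenched local limit theorem with a full expansion.

## 1. Introduction

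### 1.1. The model

Let $J(z)=|z|^{-d-2}$ and $\lambda\in(0,1]$. We always assume:

**(H)** The conductances $a_e$, indexed by unordered pairs of distinct points of $\mathbb Z^d$, are independent, take values in $[\lambda,\lambda^{-1}]$, and have mean $1$.

Some results also use the following assumption, which covers the i.i.d. case.

**(S)** For every $z\neq0$, the law of $a_{\{x,x+z\}}$ does not depend on $x$.

Set
$$Au(x)=\sum_{z\ne0}J(z)a_{\{x,x+z\}}\big(u(x)-u(x+z)\big),\qquad P_t=e^{-tA},$$
and let $p_t(x,y)$ be the kernel of $P_t$. For $\varepsilon\in(0,\frac12)$ let
$$\kappa=\kappa_\varepsilon=\sum_{0<|z|\le1/\varepsilon}|z|^{-d},\qquad T_\varepsilon=\frac1{\varepsilon^2\kappa},\qquad \|v\|_\varepsilon^2=\varepsilon^d\sum_{x\in\varepsilon\mathbb Z^d}|v(x)|^2 .$$
For $f\in C_c^\infty(\mathbb R^d)$ let $f_\varepsilon=f(\varepsilon\,\cdot)$ on $\mathbb Z^d$, and put
$$u_\varepsilon(t,\varepsilon x)=P_{tT_\varepsilon}f_\varepsilon(x),\qquad \bar u(t)=e^{t\Delta/2d}f .$$
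These are the functions compared in [BD].

### 1.2. Previous results

Under (H), Bou-Rabee and Dario [BD, Theorem 1.1] proved
$$\sup_{t\le T}\|u_\varepsilon(t)-\bar u(t)\|_\varepsilon\le\mathcal O_2\big(C(1+T)|\ln\varepsilon|^{-1/2}\big),$$
where $X\le\mathcal O_2(s)$ means $\mathbb E\exp(X_+^2/s^2)\le2$. To my knowledge this is the best known rate. They conjectured that duality should give $|\ln\varepsilon|^{-1}$, and showed by scaling that no better rate can hold for all $f$. They also proved an annealed invariance principle. The first version of their paper has a quenched one, for walks started from a density.

Independently, Chen, Gu and Wang [CGW] obtained an almost sure rate $|\ln\varepsilon|^{-\frac12+\frac{1+\gamma}{2(d-2)}}$ for resolvents, for every $\gamma>0$ and $d>3$. For periodic coefficients on $\mathbb R^d$, Chen, Chen, Kumagai and Wang [CCKW] obtained expansions with error $|\ln\varepsilon|^{-n}$, using bounded periodic correctors.

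### 1.3. New results

The first theorem proves the rate conjectured in [BD] and removes the dependence on $T$.

**Theorem 1.** *Assume (H). There is a random variable $\varepsilon_*$, not depending on $f$, such that*
$$\mathbb P[\varepsilon_*<\varepsilon]\le C(d,\lambda)\exp(-\varepsilon^{-d/5})\qquad(0<\varepsilon<\tfrac12),$$
*and, for all $f\in C_c^\infty(\mathbb R^d)$ and all $\varepsilon\le\varepsilon_*$,*
$$\sup_{t\ge0}\|u_\varepsilon(t)-\bar u(t)\|_\varepsilon\le\frac{C(d,\lambda,f)}{|\ln\varepsilon|}.$$
*For every $\varepsilon\in(0,\frac12)$ the left side is at most $\mathcal O_2(C/|\ln\varepsilon|)$.*

Under (S) we go beyond the logarithmic scale. Define
$$V(x)=\sum_{z\ne0}J(z)a_{\{x,x+z\}}z,\qquad B=\lim_{\mu\downarrow0}\mathbb E\big[V(0)\otimes((\mu+A)^{-1}V)(0)\big].$$
We show that this limit is a finite, symmetric, nonnegative matrix. It vanishes only if the environment is deterministic. On $\mathbb T=[-\pi,\pi]^d$ set
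$$\psi(k)=\sum_{z\ne0}J(z)(1-\cos k\cdot z),\qquad \bar\psi(k)=\max\big\{\psi(k)-k\cdot Bk,\ \tfrac12\psi(k)\big\}.$$
Near $k=0$ the maximum equals its first entry. Let $\bar A$ be the Fourier multiplier on $\mathbb Z^d$ with symbol $\bar\psi$. Let $\bar P_t=e^{-t\bar A}$, with convolution kernel $\bar p_t$, and put $\bar u_\varepsilon(t,\varepsilon x)=\bar P_{tT_\varepsilon}f_\varepsilon(x)$.

Write $\omega_d=|\mathbb S^{d-1}|$ and
$$\sigma(\xi)=\frac{|\xi|^2}{2d},\qquad m(\xi)=\frac{\omega_d}{2d}|\xi|^2\ln|\xi|+\alpha_d|\xi|^2+\xi\cdot B\xi,$$
where the lattice constant $\alpha_d$ is defined after Lemma 2.1. Define functions on $\mathbb R^d$ by
$$\widehat{U_j(t)}=\frac{(tm)^j}{j!}e^{-t\sigma}\hat f,\qquad \widehat{\Phi_j}=\frac{m^j}{j!}e^{-\sigma}.$$
Thus $U_0=\bar u$, and $\Phi_0$ is a Gaussian density. Finally, let
$$\ell(r)=\ln(\mathrm e+1/r),\qquad \rho(r)=\begin{cases}r^{1/2}/\ell(r),&d=1,\\ r,&d\ge2.\end{cases}$$

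**Theorem 2.** *Assume (H) and (S), and let $f\in C_c^\infty(\mathbb R^d)$.*

*(a) For all $\varepsilon\in(0,\frac12)$,*
$$\Big(\mathbb E\sup_{t\ge0}\|u_\varepsilon(t)-\bar u_\varepsilon(t)\|_\varepsilon^2\Big)^{1/2}\le C(d,\lambda,f)\,\rho(\varepsilon).$$

*(b) No deterministic approximation has a better rate. If the environment is not deterministic, $f\ne0$ and $t>0$, then*
$$\liminf_{\varepsilon\to0}\rho(\varepsilon)^{-2}\,\mathbb E\|u_\varepsilon(t)-\mathbb Eu_\varepsilon(t)\|_\varepsilon^2>0.$$

*(c) For every $n\ge1$,*
$$\Big(\mathbb E\sup_{t\ge0}\Big\|u_\varepsilon(t)-\sum_{j<n}\kappa^{-j}U_j(t)\Big\|_\varepsilon^2\Big)^{1/2}\le\frac{C(d,\lambda,f,n)}{|\ln\varepsilon|^n}.$$
*In particular, $|\ln\varepsilon|\,\|u_\varepsilon(t)-\bar u(t)\|_\varepsilon\to\omega_d^{-1}\|U_1(t)\|_{L^2(\mathbb R^d)}$ in $L^2(\mathbb P)$. This limit is positive for every $f\ne0$ and $t>0$.*

In dimension two, (a) has no logarithmic loss. This contrasts with the rate $\varepsilon|\ln\varepsilon|^{1/2}$ for local equations [AKM].

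**Theorem 3.** *(a) Assume (H). Almost surely, the following holds whenever $\varepsilon x_\varepsilon\to x\in\mathbb R^d$. If $Y$ is the walk with generator $-A$ started at $x_\varepsilon$, then the quenched law of $(\varepsilon Y_{tT_\varepsilon})_{t\ge0}$ converges in the Skorokhod space to that of $x+d^{-1/2}W$, where $W$ is standard Brownian motion.*

*(b) Assume (H) and (S), and let $\gamma=1/(8d(d+3))$. Almost surely,*
$$\sup_y|p_t(0,y)-\bar p_t(y)|=O(t^{-d/2-\gamma})\qquad(t\to\infty),$$
*and, for every $n\geq1$,*
$$\sup_y\Big|\varepsilon^{-d}p_{T_\varepsilon}(0,y)-\sum_{j<n}\kappa^{-j}\Phi_j(\varepsilon y)\Big|=O(|\ln\varepsilon|^{-n})\qquad(\varepsilon\to0).$$

### 1.4. Method and credit

Theorem 1 uses duality, as suggested in [BD]. The dual datum is random, so we control the relevant quadratic form on all localized low-frequency data at once.

For Theorem 2 we bound the variance of the resolvent applied to a plane wave. The fibre operators used for this go back to Conlon and Naddaf [CN]; see also [DLP]. Variance estimates in homogenization are due to Naddaf and Spencer and to Gloria and Otto [GO]. Gaining moments from a logarithmic Sobolev inequality is an idea of Marahrens and Otto [MO]; see also [BMN]. Routing long jumps along nearest-neighbour paths is taken from [BD].

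## 2. Preliminaries

Constants $c,C$ depend on $d,\lambda$, and on $f,n$ when these occur. The norm $\|\cdot\|$ is that of $\ell^2$. Inner products are antilinear in the first variable. Integrals over $\mathbb T$ use normalized Lebesgue measure, and $\hat g(k)=\sum_xg(x)e^{-ik\cdot x}$. Let $\Pi_K$ be the Fourier projection onto $\{|k|\le K\}$.

Let $\mathbb H\subset\mathbb Z^d$ be the set of lexicographically positive vectors. It contains the unit vectors $\mathbf e_i$. Each edge is uniquely of the form $\{x,x+z\}$ with $z\in\mathbb H$, and we write $e=(x,z)$. Put
$$J_e=J(z),\quad b_e=a_e-1,\quad\nabla_eu=u(x+z)-u(x),\quad Su(e)=J_e^{1/2}\nabla_eu .$$
Then $A=S^*aS$. The operator $A^\circ=S^*S$ has symbol $\psi$, and we write $P^\circ_t=e^{-tA^\circ}$. We often use
$$\sum_{z\neq0}J(z)^2|z|^4=\sum_{z\neq0}|z|^{-2d}<\infty.\tag{2.1}$$

### 2.1. Quoted results

The following bounds hold for every environment with values in $[\lambda,\lambda^{-1}]$:
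$$p_t(x,y)\le C\big(1+t\ln(2+t)\big)^{-d/2},\tag{2.2}$$
$$\sum_{y:|y-x|>r}p_t(x,y)\le Ct\,r^{-2}\ln(2+r)\qquad(r\ge1).\tag{2.3}$$
They are established in Steps 1–3 of the proof of [BD, Proposition 4.1], from work of Murugan and Saloff-Coste, of Chen, Kumagai and Wang, and of Malmquist.

Let $\|X\|_{\exp}=\inf\{s>0:\mathbb Ee^{|X|/s}\le2\}$. For deterministic coefficients, Hoeffding's inequality and the Hanson–Wright inequality [RV] give
$$\Big\|\sum_ec_eb_e\Big\|_{\exp}\le C\|c\|,\qquad\Big\|\sum_{e,e'}M_{ee'}(b_eb_{e'}-\mathbb Eb_eb_{e'})\Big\|_{\exp}\le C\|M\|_{\rm HS}.\tag{2.4}$$

For a bounded continuous function $F$ of the environment, let $\partial_eF(a)=\sup|F(a')-F(a)|$. The supremum is over environments $a'$ that agree with $a$ off $e$. Put $|\partial F|^2=\sum_e(\partial_eF)^2$. Then
$$\operatorname{Var}F\le\mathbb E|\partial F|^2,\qquad\operatorname{Ent}(F^2)\le8\,\mathbb E|\partial F|^2\quad(F\text{ real}),\tag{2.5}$$
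where $\operatorname{Ent}X=\mathbb E[X\ln(X/\mathbb EX)]$. The first bound is the Efron–Stein inequality. The second follows from tensorization of entropy and the one-variable bound $\operatorname{Ent}(F^2)\le\operatorname{Var}(F^2)/\mathbb EF^2\le2(\operatorname{osc}F)^2$. See [BLM] for both tools.

### 2.2. Deterministic estimates

**Lemma 2.1.** *There are constants $\kappa_*,c_*$, depending only on $d$, such that*
$$\kappa_\varepsilon=\omega_d|\ln\varepsilon|+\kappa_*+O(\varepsilon),\qquad\psi(k)=\frac{\omega_d}{2d}|k|^2\ln\frac1{|k|}+c_*|k|^2+O(|k|^4).$$

*Proof.* The first formula follows by partial summation from $\#\{z:|z|\le r\}=\frac{\omega_d}dr^d+O(r^{d-1})$.

For the second, insert $J(z)=\Gamma(\frac d2+1)^{-1}\int_0^\infty s^{d/2}e^{-s|z|^2}ds$ into the definition of $\psi$. The range $s\ge1$ contributes a smooth function of $k$. For $s\le1$ use Poisson summation:
$$\sum_ze^{-s|z|^2+ik\cdot z}=(\pi/s)^{d/2}\sum_{n\in\mathbb Z^d}e^{-|k+2\pi n|^2/4s}.$$
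The terms $n\ne0$ contribute a smooth function on $\{|k|<\pi\}$. With $y=|k|^2/4$, the term $n=0$ contributes
$$\frac{\omega_d}d\int_0^1(1-e^{-y/s})\,ds=\frac{\omega_d}d\,y\int_y^\infty\frac{1-e^{-u}}{u^2}\,du.$$
This is $-\frac{\omega_d}dy\ln y$ plus an entire function of $y$.

Hence $\psi(k)-\frac{\omega_d}{2d}|k|^2\ln\frac1{|k|}$ is smooth near $0$. It vanishes at $0$ and is invariant under the lattice symmetries, so it equals $c_*|k|^2+O(|k|^4)$. ∎

We set $\alpha_d=\kappa_*/(2d)-c_*$. Since $\psi$ is continuous and positive on $\mathbb T\setminus\{0\}$, the lemma gives
$$\psi(k)\asymp|k|^2\ell(|k|)\ \text{ on }\mathbb T,\qquad\|(1-\Pi_K)u\|\le CK^{-1}\|Su\|.\tag{2.6}$$
The functions $r^2\ell(r)$ and $\rho(r)$ are increasing, and
$$\ell(r)\le(1+\ln s)\,\ell(sr)\qquad(s\ge1).\tag{2.7}$$

**Lemma 2.2.** *Define $\bar u_\varepsilon,\bar p,U_j,\Phi_j$ using any symmetric matrix $0\le B\le C$. For every $n\ge1$,*
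$$\sup_{t\ge0}\Big\|\bar u_\varepsilon(t)-\sum_{j<n}\kappa^{-j}U_j(t)\Big\|_\varepsilon+\sup_y\Big|\varepsilon^{-d}\bar p_{T_\varepsilon}(y)-\sum_{j<n}\kappa^{-j}\Phi_j(\varepsilon y)\Big|\le C\kappa^{-n}.$$

*Proof.* Extend $\bar\psi$ periodically. Then
$$\bar\psi(k)=\tfrac{\omega_d}{2d}|k|^2\ln\tfrac1{|k|}+c_*|k|^2-k\cdot Bk+O(|k|^4)$$
on all of $\mathbb R^d$. Near $0$ this is Lemma 2.1, and elsewhere it is trivial.

Put $\sigma_\varepsilon(\xi)=T_\varepsilon\bar\psi(\varepsilon\xi)$ and
$$q=\frac{\sigma_\varepsilon}\sigma-1\ge-1,\qquad q_0=-\frac m{\kappa\sigma},\qquad M(\xi)=1+|\ln|\xi||+|\xi|^2 .$$
The expansions of $\bar\psi$ and $\kappa$ give $|q-q_0|\le C\varepsilon M$ and $|q|+|q_0|\le CM/\kappa$. For $s\ge0$,
$$\Big|e^{-s(1+q)}-e^{-s}\sum_{j<n}\frac{(-sq)^j}{j!}\Big|\le C|q|^n.$$
If $|q|\le\frac12$, Taylor's formula gives this with an extra factor $e^{-s/4}$. If $|q|>\frac12$, bound each term separately. Take $s=t\sigma$ and replace $q$ by $q_0$ in the sum. Since $\varepsilon\le C\kappa^{-n}$,
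$$\Big|e^{-t\sigma_\varepsilon}-e^{-t\sigma}\sum_{j<n}\frac{(tm/\kappa)^j}{j!}\Big|\le C\kappa^{-n}M^n\qquad(t\ge0),\tag{2.8}$$
with the extra factor $e^{-t\sigma/4}$ wherever $|q|\le\frac12$.

The function $\bar u_\varepsilon(t)$ is the restriction to $\varepsilon\mathbb Z^d$ of the function with Fourier transform $e^{-t\sigma_\varepsilon}\hat f$. Poisson summation and Cauchy–Schwarz give
$$\|v\|_\varepsilon^2\le C\int_{\mathbb R^d}(1+|\xi|)^{2d}|\hat v(\xi)|^2\,d\xi.\tag{2.9}$$
Together with (2.8), this bounds the first term.

For the second term, write $\varepsilon^{-d}\bar p_{T_\varepsilon}(y)=(2\pi)^{-d}\int_{\varepsilon^{-1}\mathbb T}e^{-\sigma_\varepsilon(\xi)+i\xi\cdot\varepsilon y}d\xi$. For small $\varepsilon$ we have $|q|\le\frac12$ on $\{\kappa^{-n}\le|\xi|\le\kappa\}$. On $\{|\xi|\le1\}$ the extra factor is bounded below. So (2.8) with $t=1$ holds with the extra factor on all of $\{|\xi|\le\kappa\}$, and we integrate it there. On the rest of $\varepsilon^{-1}\mathbb T$ we have $\sigma_\varepsilon\ge c|\xi|^2/\kappa\ge c|\xi|$. Thus frequencies above $\kappa$ contribute $O(e^{-c\kappa})$ to every term. ∎

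## 3. Proof of Theorem 1

This section uses only (H). For real $g,h\in\ell^2(\mathbb Z^d)$ write $g_s=P_s^\circ g$ and $h_s=P^\circ_sh$. Let $\mathcal P$ be the orthogonal projection onto the closure of the range of $S$. Define
$$Q(g,h)=\int_0^\infty\langle\mathcal PbSg_s,\mathcal PbSh_s\rangle\,ds,\qquad L(g,h)=\sup_{t\ge0}\Big|\int_0^t\langle Sh_{t-s},bSg_s\rangle\,ds\Big|.$$
We have $\|Su\|_{\ell^\infty}\le\int_{\mathbb T}|k||\hat u|$. So Plancherel's identity, Minkowski's inequality and $\psi\ge c|k|^2$ give
$$\int_0^\infty\|Sg_s\|^2ds\le\tfrac12\|g\|^2,\qquad\int_0^\infty\|Sg_s\|_{\ell^\infty}^2ds\le C\|\hat g\|_{L^1}^2.\tag{3.1}$$

**Lemma 3.1 (duality).** *For every environment,*
$$\sup_{t\ge0}|\langle h,(P_t-P_t^\circ)g\rangle|\le L(g,h)+\lambda^{-1}Q(g,g)^{1/2}Q(h,h)^{1/2}.$$

*Proof.* The function $w_t=P_tg-g_t$ solves $(\partial_t+A)w_t=-S^*bSg_t$ with $w_0=0$. Testing with $w$ gives
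$$\lambda\int_0^t\|Sw_s\|^2ds\le\int_0^t\|Sw_s\|\,\|\mathcal PbSg_s\|\,ds.$$
Hence $\int_0^t\|Sw_s\|^2ds\le\lambda^{-2}Q(g,g)$. Duhamel's formula for $A^\circ$ gives
$$\langle h,w_t\rangle=-\int_0^t\langle Sh_{t-s},bSg_s\rangle\,ds-\int_0^t\langle\mathcal PbSh_{t-s},Sw_s\rangle\,ds.$$
Apply Cauchy–Schwarz to the last integral. ∎

**Lemma 3.2.** *For deterministic $g,h$,*
$$\mathbb EQ(g,g)\le C\int_{\mathbb T}\frac{|\hat g(k)|^2}{\ell(|k|)}\,dk,$$
$$\|Q(g,h)-\mathbb EQ(g,h)\|_{\exp}+\|L(g,h)\|_{\exp}\le C\|\hat g\|_{L^1}\|h\|.$$

*Proof.* For $e=(x,z)$, Cauchy–Schwarz along a shortest nearest-neighbour path gives $|\nabla_eu|^2\le C|z|\|Su\|^2$. Therefore
$$\mathcal P_{ee}=\sup_{u\neq0}\frac{|Su(e)|^2}{\|Su\|^2}\le C|z|J(z).$$
For deterministic $u$, independence and (2.1) yield
$$\mathbb E\|\mathcal PbSu\|^2=\sum_e\mathbb E[b_e^2]\mathcal P_{ee}|Su(e)|^2\le C\sum_zJ(z)^2|z|\,\|u(\cdot+z)-u\|^2\le C\int_{\mathbb T}|k|^2|\hat u|^2.$$
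Take $u=g_s$, integrate in $s$, and use (2.6). This proves the first bound.

Next, $Q(g,h)$ is the quadratic form in $b$ with matrix
$$M_{ee'}=\int_0^\infty Sg_s(e)\,\mathcal P_{ee'}\,Sh_s(e')\,ds.$$
The columns of $\mathcal P$ have norm at most $1$. So, by (3.1),
$$\|M\|_{\rm HS}\le\int_0^\infty\|Sg_s\|_{\ell^\infty}\|Sh_s\|\,ds\le C\|\hat g\|_{L^1}\|h\|.$$
Apply (2.4) with $b$ restricted to finitely many edges, and pass to the limit by dominated convergence.

For $L$, take the Fourier transform in time. The transform of $s\mapsto1_{s\ge0}Sg_s$ is $Sg^\eta$, where $g^\eta=(i\eta+A^\circ)^{-1}g$. By Plancherel's identity in time,
$$L(g,h)\le\frac1{2\pi}\int_{\mathbb R}\Big|\sum_eb_e\,Sg^\eta(e)\,Sh^\eta(e)\Big|\,d\eta.$$
Thus (2.4) gives $\|L(g,h)\|_{\exp}\le C\int\|Sg^\eta\|_{\ell^\infty}\|Sh^\eta\|\,d\eta$. Since $\int(\eta^2+\psi^2)^{-1}d\eta=\pi/\psi$, the proof of (3.1) gives
$$\int\|Sh^\eta\|^2d\eta\le\pi\|h\|^2,\qquad\int\|Sg^\eta\|_{\ell^\infty}^2d\eta\le C\|\hat g\|_{L^1}^2.$$
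Cauchy–Schwarz finishes the proof. ∎

*Proof of Theorem 1.*

**Step 1: an operator bound.** For an integer $N\ge2$ put
$$\Lambda=\{x:|x|\le N^{11/10}\},\quad K=N^{-9/10},\quad\Pi=\Pi_K,\quad\pi_x=\Pi\delta_x.$$
Let $\mathcal G_N$ be the event that, for all $x,y\in\Lambda$,
$$|Q(\pi_x,\pi_y)-\mathbb EQ(\pi_x,\pi_y)|+L(\pi_x,\pi_y)\le\frac1{|\Lambda|\ln N}.$$
We have $\|\hat\pi_x\|_{L^1}\|\pi_y\|\le CK^{3d/2}$ and $|\Lambda|K^{3d/2}\le CN^{-d/4}$. By Lemma 3.2,
$$\mathbb P[\mathcal G_N^c]\le2|\Lambda|^2\exp(-cN^{d/4}/\ln N).$$
Let $N_*\geq2$ be the least integer such that $\mathcal G_N$ holds for all $N\ge N_*$. Then $\varepsilon_*=1/N_*$ satisfies the stated tail bound.

On $\mathcal G_N$, let $g=\sum_{x\in\Lambda}g'(x)\pi_x$ and $h=\sum_{x\in\Lambda}h'(x)\pi_x$, with $\|g'\|,\|h'\|\le1$. These coefficients may depend on the environment. Expanding the sums gives $L(g,h)\le1/\ln N$. It also shows that $Q(g,g)$ is within $1/\ln N$ of the deterministic form $\mathbb EQ$ evaluated at $g$. By Lemma 3.2, the latter is at most $C/\ell(K)\le C/\ln N$. The same holds for $h$. Lemma 3.1 now gives
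$$\sup_{t\ge0}\big\|1_\Lambda\Pi(P_t-P_t^\circ)\Pi1_\Lambda\big\|_{\ell^2\to\ell^2}\le\frac C{\ln N}.\tag{3.2}$$

**Step 2: removing the cutoffs.** Let $\varepsilon\le\varepsilon_*$, $N=\lceil1/\varepsilon\rceil$ and $w_t=(P_t-P_t^\circ)f_\varepsilon$. The left side in Theorem 1 is always at most $C$. So we may assume that $N$ is large enough that $f_\varepsilon$ is supported in $\{|x|\le\frac12N^{11/10}\}$. Then
$$\|w_t\|\le\|1_\Lambda\Pi(P_t-P_t^\circ)\Pi f_\varepsilon\|+2\|(1-\Pi)f_\varepsilon\|+\|(1-\Pi)w_t\|+\|1_{\Lambda^c}w_t\|.$$
By (3.2), the first term is at most $CN^{d/2}/\ln N$.

Each semigroup decreases its own Dirichlet form, so
$$\|Sw_t\|^2\le C\|Sf_\varepsilon\|^2\le CN^d\sum_zJ(z)\min(1,|z|^2/N^2)\le CN^{d-2}\ln N.$$
By (2.6), the second and third terms are at most $CN^{d/2-1/10}(\ln N)^{1/2}$.

For the last term, if $t\le N^{21/10}$, then (2.3) gives
$$\|1_{\Lambda^c}P_tf_\varepsilon\|^2\le\|f_\varepsilon\|_{\ell^\infty}\|1_{\Lambda^c}P_tf_\varepsilon\|_{\ell^1}\le CN^{d-1/10}\ln N.$$
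If $t\ge N^{21/10}$, then (2.2) gives $\|P_tf_\varepsilon\|^2\le Ct^{-d/2}\|f_\varepsilon\|_{\ell^1}^2\le CN^{d-d/20}$. The same bounds hold for $P_t^\circ$.

Thus $\sup_t\varepsilon^{d/2}\|w_t\|\le C/|\ln\varepsilon|$. Lemma 2.2 with $B=0$ and $n=1$ compares $P^\circ_{tT_\varepsilon}f_\varepsilon$ with $\bar u(t)$, and the main estimate follows.

Finally, let $X$ be its left side. Since $X\le C$ always,
$$\mathbb E\exp(X^2|\ln\varepsilon|^2)\le C+C\exp\big(C|\ln\varepsilon|^2-\varepsilon^{-d/5}\big)\le C.$$
Jensen's inequality turns this into the $\mathcal O_2$ bound. ∎

## 4. The resolvent on plane waves

In Sections 4 and 5 we assume (H) and (S). We write $\|\cdot\|_q$ for the norm of $L^q(\mathbb P)$.

### 4.1. Fibre operators

The shifts $(\tau_xa)_{\{y,y'\}}=a_{\{x+y,x+y'\}}$ preserve $\mathbb P$. For $k\in\mathbb T$ define, on $L^2(\mathbb P)$,
$$\nabla_z^kF=e^{ik\cdot z}F\circ\tau_z-F,\qquad H_kF=-\sum_{z\ne0}J(z)a_{\{0,z\}}\nabla_z^kF.$$
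The operators $H_k$ are uniformly bounded and norm continuous in $k$. They are self-adjoint and nonnegative, because pairing $z$ with $-z$ gives
$$\mathcal E_k(G,F):=\langle G,H_kF\rangle=\sum_{z\in\mathbb H}J(z)\,\mathbb E\big[a_{\{0,z\}}\overline{\nabla_z^kG}\,\nabla^k_zF\big].\tag{4.1}$$
Write $\mathcal E_k(F)=\mathcal E_k(F,F)$.

The operator $A$ maps $x\mapsto e^{ik\cdot x}F(\tau_xa)$ to $x\mapsto e^{ik\cdot x}(H_kF)(\tau_xa)$. Let $\varphi(s)$ be $(\mu+s)^{-1}$ or $e^{-ts}$. Then $\varphi(A)$ has a summable kernel, and for deterministic $g\in\ell^2$,
$$\varphi(A)g(x)=\int_{\mathbb T}e^{ik\cdot x}\hat g(k)\,(\varphi(H_k)1)(\tau_xa)\,dk.$$
Let $\mathcal N$ be a deterministic Fourier multiplier with bounded symbol $n(k)$. Removing $\tau_x$ by stationarity and summing over $x$ by Parseval's identity gives
$$\mathbb E\|\varphi(A)g-\mathcal Ng\|^2=\int_{\mathbb T}|\hat g(k)|^2\,\|\varphi(H_k)1-n(k)\|_2^2\,dk.\tag{4.2}$$

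Fix $\mu>0$. All constants below are independent of $\mu$. Put
$$R=(\mu+A)^{-1},\qquad v_k=R(e^{ik\cdot x}),\qquad F_k=v_k(0)=(\mu+H_k)^{-1}1.$$
Then $\nabla_{(x,z)}v_k=e^{ik\cdot x}(\nabla^k_zF_k)\circ\tau_x$. Also,
$$H_k1=\psi(k)+V_k,\qquad V_k=\sum_{z\ne0}J(z)b_{\{0,z\}}(1-e^{ik\cdot z}).$$
We now write $V$ for $V(0)=\sum_{z\neq0}J(z)b_{\{0,z\}}z$. Independence and (2.1) give
$$\|V_k+ik\cdot V\|_2\le C|k|^2.\tag{4.3}$$

**Lemma 4.1.** *For all $G\in L^2(\mathbb P)$ we have $|\langle G,V_k\rangle|\le C|k|\,\mathcal E_k(G)^{1/2}$. Moreover,*
$$\|\nabla^k_{\mathbf e_i}F_k\|_2\le\frac{C|k|}{\mu+\psi(k)}.$$

*Proof.* For each $z\in\mathbb H$ choose a shortest nearest-neighbour path from $0$ to $z$. Let $\Gamma_z$ be the set of $(y,i)$ such that this path uses the edge $(y,\mathbf e_i)$. Then
$$\nabla_z^kG=\sum_{(y,i)\in\Gamma_z}\pm e^{ik\cdot y}(\nabla^k_{\mathbf e_i}G)\circ\tau_y.\tag{4.4}$$
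Apply (4.1) with $b$ in place of $a$ and with $F=1$. Insert (4.4) and shift each term by $-y$. This gives $\langle G,V_k\rangle=\sum_i\langle\nabla^k_{\mathbf e_i}G,\Xi_i\rangle$, where
$$\Xi_i=\sum_{z\in\mathbb H}J(z)(e^{ik\cdot z}-1)\sum_{y:(y,i)\in\Gamma_z}\pm e^{-ik\cdot y}\,b_{(-y,z)}.$$
The edges $(-y,z)$ in this sum are distinct. Hence $\|\Xi_i\|_2^2\le C|k|^2\sum_zJ(z)^2|z|^3\le C|k|^2$, which proves the first claim.

Let $G=(\mu+H_k)^{-1}V_k$. Then $\mathcal E_k(G)\le|\langle G,V_k\rangle|$, so $\mathcal E_k(G)\le C|k|^2$. The second claim follows from $(\mu+\psi(k))F_k=1-G$. ∎

### 4.2. Fourth moments and variance

For $e=(x,z)$ let $g_e=R(\delta_{x+z}-\delta_x)$. Symmetry of $R$ gives
$$\nabla_{e'}g_e=\nabla_eg_{e'},\qquad\hat g_e(\xi)=\overline{\nabla_ev_\xi}.\tag{4.5}$$
Since $\nabla_eg_e=\langle g_e,(\mu+A)g_e\rangle\ge a_eJ_e(\nabla_eg_e)^2$, we have
$$0\le\nabla_eg_e\le\frac1{a_eJ_e},\qquad\|Sg_e\|^2\le\frac1{\lambda^2J_e}.\tag{4.6}$$

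Suppose $a'$ agrees with $a$ off $e$, and let $v_k'$ be the corresponding solution. The resolvent identity gives $v_k-v_k'=(a_e'-a_e)J_e(\nabla_ev_k')g_e$. Applying $\nabla_e$ shows that $\nabla_ev_k=\theta\,\nabla_ev_k'$, where $\theta=1+(a'_e-a_e)J_e\nabla_eg_e$. By (4.6), $\theta$ lies between $1$ and $a_e'/a_e$. Therefore
$$v_k'-v_k=-\theta^{-1}(a_e'-a_e)J_e\,(\nabla_ev_k)\,g_e,\qquad\lambda^2\le\theta\le\lambda^{-2}.\tag{4.7}$$

**Lemma 4.2.** *For all $z\in\mathbb H$ and $k\in\mathbb T$,*
$$\|\nabla_z^kF_k\|_4\le\frac{C|z||k|}{\mu+\psi(k)}.$$

*Proof.* Write $Du(x)=(\nabla_{(x,\mathbf e_i)}u)_{i\le d}$, and put $Z=|Dv_k(0)|$ and $M=\|Z\|_4$. We have $M<\infty$ because $|v_k|\le1/\mu$. By (4.4),
$$\|\nabla_z^kF_k\|_4\le C|z|M.\tag{4.8}$$
By Lemma 4.1, it suffices to prove $M\le C\|Z\|_2$. We may assume $M>0$.

By (4.7), $\partial_eZ\le CJ_e|\nabla_ev_k||Dg_e(0)|$. By (4.5) and (4.6),
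$$\sum_eJ_e|Dg_e(0)|^2=\sum_i\|Sg_{(0,\mathbf e_i)}\|^2\le C.$$
So Cauchy–Schwarz gives
$$|\partial Z|^4\le C\sum_eJ_e^3|\nabla_ev_k|^4|Dg_e(0)|^2.$$
Take expectations and shift the term $e=(x,z)$ by $-x$. Using (4.6), (4.8) and (2.1), we get
$$\mathbb E|\partial Z|^4\le C\sum_{z\in\mathbb H}J(z)^3\,\mathbb E\Big[|\nabla_z^kF_k|^4\sum_x|Dg_{(0,z)}(-x)|^2\Big]\le C\sum_zJ(z)^2|z|^4M^4\le CM^4.$$

Since $|\partial(Z^2)|\le|\partial Z|(2Z+|\partial Z|)$, (2.5) gives $\operatorname{Ent}(Z^4)\le CM^4$. Thus the probability density $X=Z^4/M^4$ satisfies $\mathbb E[X\ln X]\le C$. Jensen's inequality under $X\,d\mathbb P$ yields
$$M^{-2}\,\mathbb EZ^2=\mathbb EX^{1/2}\ge\exp\big(-\tfrac12\mathbb E[X\ln X]\big)\ge c.\qquad∎$$

**Lemma 4.3.** *For all $k\in\mathbb T$,*
$$\operatorname{Var}F_k\le\frac{C|k|^2\,I(\mu)}{(\mu+\psi(k))^2},\qquad\text{where } I(\mu)=\int_{\mathbb T}\frac{|\xi|^2\,d\xi}{(\mu+\psi(\xi))^2}.$$
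*If $\mu=r^2\ell(r)$ with $0<r\le\pi\sqrt d$, then $r^2I(\mu)\le C\rho(r)^2$.*

*Proof.* By (2.5), (4.7) and the same shift as above,
$$\operatorname{Var}F_k\le C\sum_eJ_e^2\,\mathbb E\big[|\nabla_ev_k|^2g_e(0)^2\big]=C\sum_{z\in\mathbb H}J(z)^2\,\mathbb E\big[|\nabla_z^kF_k|^2\|g_{(0,z)}\|^2\big].$$
By (4.5), $\|g_{(0,z)}\|^2=\int_{\mathbb T}|\nabla_z^\xi F_\xi|^2d\xi$. Cauchy–Schwarz, Lemma 4.2 and (2.1) now prove the variance bound.

If $d\ge2$, then (2.6) gives
$$I(\mu)\le C\int_0^{\pi\sqrt d}\frac{s^{d-3}}{\ell(s)^2}\,ds<\infty.$$
The factor $\ell^{-2}$ makes this integral converge when $d=2$. If $d=1$, then (2.7) gives
$$I(\mu)\le\frac{Cr^3}{\mu^2}+C\int_r^\pi\frac{ds}{s^2\ell(s)^2}\le\frac C{r\,\ell(r)^2}.\qquad∎$$

### 4.3. The mean

We have $\mathbb EF_k=\langle1,(\mu+H_k)^{-1}1\rangle$ and $\langle1,H_k1\rangle=\psi(k)$. By Jensen's inequality we may therefore write
$$F_k=\frac{1+\chi_k}{\mu+s_k},\qquad\mathbb E\chi_k=0,\qquad0\le s_k\le\psi(k).$$
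Then $(\mu+H_k)\chi_k=s_k-\psi(k)-V_k$. Testing with centred functions and with $1$ gives
$$\mu\langle G,\chi_k\rangle+\mathcal E_k(G,\chi_k)=-\langle G,V_k\rangle\quad(\mathbb EG=0),\qquad s_k=\psi(k)+\langle V_k,\chi_k\rangle.\tag{4.9}$$
Lemma 4.3, and Lemma 4.1 with $G=\chi_k$, imply
$$\|\chi_k\|_2^2\le C|k|^2I(\mu),\qquad\mathcal E_k(\chi_k)+|\langle V_k,\chi_k\rangle|\le C|k|^2.\tag{4.10}$$

Let $\phi_\mu=(\mu+H_0)^{-1}V$, which is real and centred, and let $B_\mu=\mathbb E[V\otimes\phi_\mu]$. Fix $p\in\mathbb R^d$. By (4.3), (4.9) and norm continuity of $H_k$, we have $\chi_{tp}/t\to ip\cdot\phi_\mu$ in $L^2(\mathbb P)$ as $t\to0$. Thus (4.10) gives
$$\|p\cdot\phi_\mu\|_2^2\le C|p|^2I(\mu),\qquad\mathcal E_0(p\cdot\phi_\mu)+p\cdot B_\mu p\le C|p|^2.\tag{4.11}$$

The symmetric matrices $B_\mu$ increase as $\mu\downarrow0$. So $B$ exists and $0\le B\le C$. Since $H_0$ is bounded, $p\cdot Bp\ge c\|p\cdot V\|_2^2$. Hence $B\neq0$ unless the environment is deterministic. By the spectral theorem and (4.11), for $|p|=1$,
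$$p\cdot(B-B_\mu)p=\int_0^\mu\|p\cdot\phi_\nu\|_2^2\,d\nu\le C\int_{\mathbb T}\frac{\mu|\xi|^2\,d\xi}{\psi(\xi)(\mu+\psi(\xi))}\le C\int_{\mathbb T}\frac{\mu\,d\xi}{\mu+|\xi|^2}\le C\mu^{1/2}.\tag{4.12}$$

**Proposition 4.4.** *Let $0<r\le\pi\sqrt d$, $\mu=r^2\ell(r)$ and $\rho=\rho(r)$. For $k\in\mathbb T$ with $|k|\le r$,*
$$\mathcal E_0(\chi_k-ik\cdot\phi_\mu)\le C\mu\rho,\qquad\big\|F_k-(\mu+\bar\psi(k))^{-1}\big\|_2\le C\rho/\mu.$$

*Proof.* Put $\chi'=ik\cdot\phi_\mu$, $V'=-ik\cdot V$ and $\zeta=\chi_k-\chi'$. Then $(\mu+H_0)\chi'=-V'$. For every $G$,
$$\sum_{z\in\mathbb H}J(z)\|\nabla_z^kG-\nabla_z^0G\|_2^2=\psi(k)\|G\|_2^2\le C\mu\|G\|_2^2.\tag{4.13}$$
By (4.10), (4.11), (4.13) and Lemma 4.3, each $G\in\{\chi_k,\chi',\zeta\}$ satisfies
$$\|G\|_2\le C\rho,\qquad\mathcal E_0(G)+\mathcal E_k(G)\le C\mu.$$
For $G,G'$ in this set, (4.13), Cauchy–Schwarz and (4.3) therefore give
$$|\mathcal E_k(G,G')-\mathcal E_0(G,G')|+|\langle G,V_k-V'\rangle|\le C\mu\rho.$$
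Subtracting the equation for $\chi'$ from (4.9), we obtain for these $G$
$$|\langle G,(\mu+H_0)\zeta\rangle|\le C\mu\rho.$$

The choice $G=\zeta$ proves the first claim. The choice $G=\chi'$ gives $|\langle V',\zeta\rangle|\le C\mu\rho$. Hence
$$s_k-\psi(k)=\langle V_k,\chi_k\rangle=\langle V',\chi'\rangle+O(\mu\rho)=-k\cdot B_\mu k+O(\mu\rho).$$
Note that $r\le\mu^{1/2}$ and $r\le C\rho$. By (4.12), replacing $B_\mu$ by $B$ costs at most $Cr^2\mu^{1/2}\le C\mu\rho$. Also $\bar\psi(k)=\psi(k)-k\cdot Bk+O(|k|^4)$. So $|s_k-\bar\psi(k)|\le C\mu\rho$. Together with $\|\chi_k\|_2\le C\rho$, this proves the second claim. ∎

## 5. Proof of Theorem 2

Let $r_j=2^{-j}\pi\sqrt d$, and let $\Delta_j=\Pi_{r_j}-\Pi_{r_{j+1}}$.

**Proposition 5.1.** *For every deterministic $g\in\ell^2(\mathbb Z^d)$,*
$$\Big(\mathbb E\sup_{t\ge0}\|(P_t-\bar P_t)g\|^2\Big)^{1/2}\le C\sum_{j\ge0}\rho(r_j)\|\Delta_jg\|.$$

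*Proof.* By the triangle inequality, assume $g=\Delta_jg$. Take $r=r_j$ and $\mu=r^2\ell(r)$, so that $\bar\psi\asymp\mu$ on the support of $\hat g$. As in the proof of the Trotter–Kato theorem, set
$$y_t=R(\mu+\bar A)\bar P_tg,\qquad q_t=y_t-\bar P_tg.$$
A direct computation gives $(\partial_t+A)y_t=\partial_tq_t-\mu q_t$. Hence
$$(P_t-\bar P_t)g=q_t-P_tq_0-\int_0^tP_{t-s}(\partial_sq_s-\mu q_s)\,ds.$$
Since $q_t\to0$ as $t\to\infty$, it follows that
$$\sup_t\|(P_t-\bar P_t)g\|\le\int_0^\infty\big(3\|\partial_sq_s\|+\mu\|q_s\|\big)\,ds.$$
Now $q_s=(R-(\mu+\bar A)^{-1})(\mu+\bar A)\bar P_sg$. By (4.2) and Proposition 4.4, the integrand has $L^2(\mathbb P)$ norm at most $C\mu\rho(r)e^{-c\mu s}\|g\|$. Integrate in $s$. ∎

*Proof of (a) and (c).* Poisson summation gives $|\hat f_\varepsilon(k)|\le C\varepsilon^{-d}(1+|k|/\varepsilon)^{-d-3}$ on $\mathbb T$. Thus
$$\varepsilon^{d/2}\|\Delta_jf_\varepsilon\|\le C(r_j/\varepsilon)^{d/2}(1+r_j/\varepsilon)^{-d-3}.$$
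By (2.7), $\rho(r_j)\le(1+r_j/\varepsilon)^2\rho(\varepsilon)$. Summing in Proposition 5.1 proves (a).

The expansion in (c) follows from (a) and Lemma 2.2. For the limit, take $n=2$, and note that $\|U_1(t)\|_\varepsilon\to\|U_1(t)\|_{L^2}$ by (2.9) and density. The limit is positive because $m\ne0$ almost everywhere. ∎

*Proof of (b).* Fix $z_0\in\mathbb H$ such that the edge $e=(0,z_0)$ has $\operatorname{Var}a_e>0$. Constants may now depend on the law and on $t$.

**Step 1: the resolvent.** We claim that for small $r=|k|>0$ and $\mu=r^2\ell(r)$,
$$\mu^2\operatorname{Var}F_k\ge c\,\rho(r)^2\,(k\cdot z_0)^2/|k|^2.\tag{5.1}$$
By (4.9) and boundedness of $H_k$, we have $\|\chi_k\|_2\ge c\|V_k\|_2\ge c|k\cdot z_0|$. Since $\mu+s_k\le C\mu$, this proves (5.1) for $d\ge2$.

Let $d=1$, and put $h(x)=\mathbb E[b_ev_k(x)]=e^{ikx}\mathbb E[b_{(-x,z_0)}F_k]$. Bessel's inequality gives $\|h\|^2\le C\operatorname{Var}F_k$.

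Obtain $a'$ from $a$ by resampling $a_e$ independently. Then $h=\frac12\mathbb E[(a_e'-a_e)(v'_k-v_k)]$. By (4.7) and (4.5),
$$\hat h(\xi)=-\mathbb E\big[\Theta\,\nabla_ev_k\,\overline{\nabla_ev_\xi}\big],\qquad\Theta=\frac{J_e(a_e'-a_e)^2}{2\theta}.$$
Here $0\le\Theta\le C$, and $\mathbb E[\Theta\mid a]\ge\frac12\lambda^2J_e\operatorname{Var}a_e\geq c$.

Let $U=z_0+\nabla_{z_0}^0\phi_\mu$. This real random variable has mean $z_0$, and $\|U\|_2\le C$ by (4.11). In particular, $\mathbb E[\Theta U^2]\ge c$. For $|\xi|\le r$,
$$(\mu+s_\xi)\nabla_ev_\xi=(e^{i\xi z_0}-1)(1+\chi_\xi\circ\tau_{z_0})+\nabla^0_{z_0}\chi_\xi.$$
By (4.10) and Proposition 4.4, this differs from $i\xi U$ in $L^2(\mathbb P)$ by at most
$$C\big(r^2+r\rho(r)+(\mu\rho(r))^{1/2}\big)\le Cr^{5/4}.$$
Hence $|\hat h(\xi)|\ge cr^2/\mu^2$ for $\xi\in[r/2,r]$, once $r$ is small. So $\mu^2\operatorname{Var}F_k\ge cr^5/\mu^2=c\rho(r)^2$, which is (5.1).

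**Step 2: the semigroup.** Let $T=tT_\varepsilon$ and $\varepsilon\le r=|k|\le2\varepsilon$, so that $T\mu\asymp1$. Let $\nu_k$ be the spectral measure of $H_k$ at the vector $1$. For real $\varphi$, the variance of $\varphi(H_k)1$ under $\mathbb P$ equals the variance of $\varphi$ under $\nu_k$.

Define $s^*$ by $e^{-Ts^*}=\int e^{-Ts}d\nu_k(s)$. Jensen's inequality gives $0\le s^*\le\psi(k)\le C\mu$. So for every $s\ge0$,
$$|e^{-Ts}-e^{-Ts^*}|\ge c\min\Big(1,\frac{|s-s^*|}\mu\Big)\ge c\Big|\frac\mu{\mu+s}-\frac\mu{\mu+s^*}\Big|.$$
It follows that $\operatorname{Var}(e^{-TH_k}1)\ge c\mu^2\operatorname{Var}F_k$. By (4.2) and (5.1),
$$\mathbb E\|u_\varepsilon(t)-\mathbb Eu_\varepsilon(t)\|_\varepsilon^2\ge c\rho(\varepsilon)^2\int_{1\le|\xi|\le2}|\varepsilon^d\hat f_\varepsilon(\varepsilon\xi)|^2(\xi\cdot z_0)^2\,d\xi.$$
On this annulus, $\varepsilon^d\hat f_\varepsilon(\varepsilon\xi)\to\hat f(\xi)$ uniformly. Since $\hat f$ is analytic and not identically zero, the integral has a positive limit. ∎

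## 6. Proof of Theorem 3

*Proof of (a).* Work on the almost sure event $\{\varepsilon_*>0\}$. Let $P_t^\varepsilon$ be the semigroup of the rescaled walk. Fix $f\in C_c^\infty(\mathbb R^d)$, $t>0$ and $0<h<\min(t,1)$.

For small $\varepsilon$, (2.2) and Cauchy–Schwarz give $\|P_h^\varepsilon w\|_{\ell^\infty}\le Ch^{-d/4}\|w\|_\varepsilon$. By (2.3), the rescaled walk is farther than $h^{1/3}$ from its starting point at time $h$ with probability at most $Ch^{1/3}$. The function $\bar u$ is bounded and Lipschitz in space and time. Therefore
$$\|P_t^\varepsilon f-\bar u(t)\|_{\ell^\infty}\le Ch^{-d/4}\|u_\varepsilon(t-h)-\bar u(t-h)\|_\varepsilon+Ch^{1/3}.$$
Let $\varepsilon\to0$ using Theorem 1, and then let $h\to0$. By density and contraction,
$$\sup_{x\in\varepsilon\mathbb Z^d}|P_t^\varepsilon f(x)-e^{t\Delta/2d}f(x)|\to0\qquad\text{for all }f\in C_0(\mathbb R^d),\ t\ge0.$$
Such uniform convergence to a Feller semigroup, together with convergence of the initial laws, implies convergence in the Skorokhod space [EK, Chapter 4, Theorem 2.11]. ∎

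*Proof of (b).* Let $\eta=1/(2(d+3))$, $T\ge1$ and $K=T^{-1/2+\eta}$. Since $\rho(r)\le Cr^{1/2}$, Proposition 5.1 gives
$$\Big(\mathbb E\sup_t\|(P_t-\bar P_t)\Pi_K\delta_0\|^2\Big)^{1/2}\le CK^{(d+1)/2}=CT^{-d/4-\eta}.$$

For the high frequencies, let $\mathcal M=P_T(1-\Pi_K)$. Its kernel satisfies $\mathcal M(x,0;a)=\mathcal M(0,-x;\tau_xa)$. So $\mathbb E\|\mathcal M\delta_0\|^2=\mathbb E\|\mathcal M^*\delta_0\|^2$. By (2.6), the spectral theorem and (2.2),
$$\|\mathcal M^*\delta_0\|^2\le CK^{-2}\langle P_T\delta_0,AP_T\delta_0\rangle\le CK^{-2}T^{-1}p_T(0,0)\le CT^{-d/2-2\eta}.$$
For $t\ge T$ we have $\|P_t(1-\Pi_K)\delta_0\|\le\|\mathcal M\delta_0\|$ and $\|\bar P_t(1-\Pi_K)\delta_0\|\le e^{-cTK^2}$. Thus
$$\mathbb E\sup_{t\ge T}\|p_t(0,\cdot)-\bar p_t\|^2\le CT^{-d/2-2\eta}.$$
Borel–Cantelli along $T=2^j$ gives, almost surely,
$$\|p_t(0,\cdot)-\bar p_t\|=O(t^{-d/4-\eta/2}).\tag{6.1}$$

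Let $\beta=\eta/d$ and $h=t^{1-\beta}$. Write
$$p_t(0,\cdot)-\bar p_t=P_h\big(p_{t-h}(0,\cdot)-\bar p_{t-h}\big)+\big(P_h\bar p_{t-h}-\bar p_t\big).$$
By (2.2), $\|P_h\|_{\ell^2\to\ell^\infty}\le Ch^{-d/4}$. So (6.1) bounds the first term by $O(t^{-d/2-\eta/4})$, uniformly in space.

Since $c|k|^2\le\bar\psi$, Fourier inversion shows that $|\bar p_s|+s|\partial_s\bar p_s|\le Cs^{-d/2}$, and that $\bar p_s$ has Lipschitz constant at most $Cs^{-(d+1)/2}$. Apply (2.3) with $r=t^{1/2-\beta/3}$. The second term is then at most
$$Ct^{-d/2}\Big(\frac r{\sqrt t}+\frac{h\ln t}{r^2}+\frac ht\Big)\le Ct^{-d/2-\beta/3}\ln t.$$
This proves the first assertion with $\gamma=\beta/4$. The second follows from the first and Lemma 2.2. ∎

## References

- [AKM] S. Armstrong, T. Kuusi, J.-C. Mourrat, *Quantitative Stochastic Homogenization and Large-Scale Regularity*, Springer, 2019.
- [BD] A. Bou-Rabee, P. Dario, *Quantitative homogenization for the critical long-range random conductance model*, arXiv:2604.21143.
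- [BLM] S. Boucheron, G. Lugosi, P. Massart, *Concentration Inequalities*, Oxford University Press, 2013.
- [BMN] J. Ben-Artzi, D. Marahrens, S. Neukamm, *Moment bounds on the corrector of stochastic homogenization of non-symmetric elliptic finite difference equations*, arXiv:1407.6984.
- [CCKW] X. Chen, Z.-Q. Chen, T. Kumagai, J. Wang, *High-order convergence rates of periodic homogenization for symmetric Lévy type operators*, arXiv:2606.29131.
- [CGW] X. Chen, C. Gu, J. Wang, *Quantitative stochastic homogenization for long-range random walks with critical jump index*, arXiv:2604.21162.
- [CN] J. Conlon, A. Naddaf, *Green's functions for elliptic and parabolic equations with random coefficients*, New York J. Math. 6 (2000).
- [DLP] M. Duerinckx, M. Lemm, F. Pagano, *On Bourgain's approach to stochastic homogenization*, arXiv:2406.09909.
- [EK] S. Ethier, T. Kurtz, *Markov Processes: Characterization and Convergence*, Wiley, 1986.
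- [GO] A. Gloria, F. Otto, *An optimal variance estimate in stochastic homogenization of discrete elliptic equations*, Ann. Probab. 39 (2011).
- [MO] D. Marahrens, F. Otto, *Annealed estimates on the Green function*, Probab. Theory Related Fields 163 (2015).
- [RV] M. Rudelson, R. Vershynin, *Hanson–Wright inequality and sub-gaussian concentration*, Electron. Commun. Probab. 18 (2013).
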